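\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rack}{\vartriangleright}
\newcommand{\frack}{f_{\mathrm{rack}}}
\newcommand{\fquand}{f_{\mathrm{quandle}}}
\newcommand{\fkei}{f_{\mathrm{kei}}}
\newcommand{\Ex}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Enumerating racks, quandles and kei by sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A rack is a set with a binary operation whose right multiplications
  are all automorphisms. Blackburn proved that the numbers of
  isomorphism classes of racks, quandles and kei of order $n$ lie
  between $2^{c_1n^2}$ and $2^{c_2n^2}$ for large $n$, using deep
  results on permutation groups. By a longer combinatorial argument,
  Ashford and Riordan showed that all three numbers are
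  $2^{(1/4+o(1))n^2}$.

  This paper gives a short, self-contained proof of both results. The
  upper bound comes from recording a few random rows and columns of
  the operation table, and uses only the rack axioms and linearity of
  expectation.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The structures to be counted are the following. Maps are written on
the right throughout.

\begin{definition}
Let $\rack$ be a binary operation on a set $X$, and for $y\in X$ let
$f_y$ be the map $x\mapsto x\rack y$. The pair $(X,\rack)$ is a
\emph{rack}, of \emph{order} $|X|$, when
\begin{itemize}
\item[(i)] each $f_y$ is a permutation of $X$, and
\item[(ii)] $(x\rack s)\rack y=(x\rack y)\rack(s\rack y)$ whenever
  $x,s,y\in X$.
\end{itemize}
\end{definition}

\begin{definition}
A rack in which each $f_y$ fixes $y$ is a \emph{quandle}, and a
quandle in which each $f_y^2$ is the identity is a \emph{kei}. Two
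racks are \emph{isomorphic} if some bijection between them preserves
the operation.
\end{definition}

For example, any union of conjugacy classes of a group is a quandle
under $x\rack y=y^{-1}xy$, and it is a kei if it consists of
involutions. Much of the interest in these structures comes from their
use as knot invariants; see Joyce~\cite{Joyce82} and Fenn and
Rourke~\cite{FennRourke92}.

Let $\frack(n)$, $\fquand(n)$ and $\fkei(n)$ count the racks, quandles
and kei of order $n$ up to isomorphism. Our purpose is to give a short
proof of the next theorem.

\begin{theorem}
\label{thm:main}
As $n\rightarrow\infty$,
\[
2^{\frac14n^2-O(n\log n)}\leq\fkei(n)\leq\fquand(n)\leq\frack(n)
\leq 2^{\frac14n^2+O(n^{5/3}\log n)}.
\]
\end{theorem}

The two middle inequalities are immediate from the definitions, and
the outer ones follow from Theorems~\ref{thm:lower}
and~\ref{thm:upper} below. In particular, for any $\epsilon>0$ and all
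large $n$, the three numbers lie between $2^{c_1n^2}$ and $2^{c_2n^2}$
with $c_1=\frac14-\epsilon$ and $c_2=\frac14+\epsilon$.

Bounds of this form are the main theorem of
Blackburn~\cite{Blackburn13}, who obtained the same $c_1$, and
$c_2\approx1.5566$. His upper bound applies two theorems to the group
generated by the maps $f_y$: Pyber's bound~\cite{Pyber93} on the
number of subgroups of a symmetric group, and Mar\'oti's
bound~\cite{Maroti05} on the number of conjugacy classes of a
permutation group. Both draw on the classification of finite simple
groups. The sharp constant $\frac14$ in the upper bound is due to
Ashford and Riordan~\cite{AshfordRiordan17}, whose elementary proof
occupies a twenty-page paper. Building on their theorem, Saki and
Faghihi~\cite{SakiFaghihi26} have recently shown that in almost all
racks the orbits of this group have size at most $2$, which yields a
smaller error term than ours. So the contribution of the present paper
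is the proof of the upper bound, rather than its statement.

We follow the general plan of Ashford and Riordan: reveal the rows and
columns of the operation table indexed by a small set $T$, propagate
information along the orbits of $\langle f_t:t\in T\rangle$, and treat
separately the few orbits that a map $f_y$ fails to preserve. To
propagate the values of $f_y$, one must know $f_{t\rack y}$ for
$t\in T$, and as $y$ varies there may be too many such columns to
reveal. Ashford and Riordan therefore split the rack according to the
number of distinct entries in each row, handling one part by Chernoff
bounds and the other by a greedy choice of $T$. The new step here is
to let the set depend on $y$. We reveal the columns indexed by two
independent random sets $A$ and $B$, and for each $y$ we use only
elements $s\in A$ with $s\rack y\in B$. The columns we need are then
known automatically, and the elements we use still form a random
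sample, because $f_y$ is a permutation. The splitting, the greedy
construction and the concentration estimates all become unnecessary.
Our estimate for the random sample adapts the proof of the sampling
lemma of Karger, Klein and Tarjan~\cite{KargerKleinTarjan95} for
spanning forests. No result from the literature is assumed.

Section~\ref{sec:structure} shows how some entries of the table of a
rack determine others. Section~\ref{sec:lower} contains the lower
bound, and Section~\ref{sec:upper} the upper bound.

\section{The table of a rack}
\label{sec:structure}

From now on, $X=\{1,2,\ldots,n\}$. We regard $x\rack y$ as the entry
in row $x$ and column $y$ of a table, so that column $y$ lists the
values of $f_y$. Axiom~(ii) says precisely that
\begin{equation}
\label{eq:rack}
f_sf_y=f_yf_{s\rack y}\quad\text{for all }s,y\in X.
\end{equation}

\begin{definition}
Given a rack on $X$ and a subset $S\subseteq X$, an \emph{$S$-orbit}
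is an orbit on $X$ of the group $\langle f_s:s\in S\rangle$. The
number of $S$-orbits is denoted by $c(S)$.
\end{definition}

Part~(a) of the following lemma is standard, and both parts underlie
the argument in~\cite{AshfordRiordan17}.

\begin{lemma}
\label{lem:propagate}
In a rack on $X$, let $C$ be the $S$-orbit containing $x$. Suppose
that $f_s$ is known for each $s\in S$.
\begin{itemize}
\item[(a)] The map $f_x$ determines $f_z$ for all $z\in C$.
\item[(b)] Let $y\in X$. If $f_{s\rack y}$ is also known for each
  $s\in S$, then $x\rack y$ determines $z\rack y$ for all $z\in C$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $z\in C$. As $X$ is finite, we can find
$g=f_{s_1}f_{s_2}\cdots f_{s_r}$, with $r\geq0$ and all $s_i\in S$,
such that $z=xg$. Repeated use of~\eqref{eq:rack} gives
\[
f_z=g^{-1}f_xg\quad\text{and}\quad
z\rack y=xgf_y=(x\rack y)f_{s_1\rack y}\cdots f_{s_r\rack y}.\qedhere
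\]
\end{proof}

\section{A lower bound}
\label{sec:lower}

The construction in this section is Blackburn's~\cite{Blackburn13}. We
verify it directly, and arrange that every $f_y$ has order exactly
$2$, so that the bound also holds when this is made part of the
definition of a kei.

\begin{theorem}
\label{thm:lower}
We have $\fkei(n)\geq2^{\frac14n^2-O(n\log n)}$.
\end{theorem}
\begin{proof}
Let $k=\lfloor n/2\rfloor\geq2$. Partition $X$ into blocks, namely $k$
pairs and at most one singleton. For each block $P$, choose a
non-empty collection of these pairs that does not include $P$. For
$y\in P$, let $f_y$ swap the two points of each chosen pair and fix
all other points. Put $x\rack y=xf_y$.

Each $f_y$ has order $2$ and fixes $y$. The maps $f_y$ commute, and
$f_{s\rack y}=f_s$ because $s\rack y$ lies in the same block as $s$.
So~\eqref{eq:rack} holds, and we have a kei. Each block allows at
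least $2^{k-1}-1\geq2^{k-2}$ choices, and different choices give
different operations. At most $n!\leq n^n$ operations on $X$ are
isomorphic to any given one, so $\fkei(n)\geq2^{k(k-2)}/n^n$.
\end{proof}

\section{An upper bound}
\label{sec:upper}

To bound $\frack(n)$, it is enough to count the rack operations on
$X$.

\begin{theorem}
\label{thm:upper}
There are at most $2^{\frac14n^2+O(n^{5/3}\log n)}$ racks on $X$.
\end{theorem}

We describe a rack by a partial table. The two lemmas below show that
such a description fits few racks, and that it can always be made
short.

\begin{definition}
Given a rack on $X$ and subsets $A,B\subseteq X$, put
\[
S_y=\{s<y: s\in A\text{ and }s\rack y\in B\}\quad\text{for }y\in X.
\]
Call a pair $(x,y)$ \emph{exceptional} if $x$ is the least element of
an $S_y$-orbit and $x\rack y$ lies outside that orbit. Let $E$ be the
set of triples $(x,y,x\rack y)$ such that $x\in A$, or $y\in A\cup B$,
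or $(x,y)$ is exceptional. We call $(A,B,E)$ a \emph{sketch} of the
rack.
\end{definition}

\begin{lemma}
\label{lem:few}
At most $2^{\frac14n^2}$ racks on $X$ have a given sketch $(A,B,E)$.
\end{lemma}
\begin{proof}
The sketch records the rows indexed by $A$, so it determines every set
$S_y$. It records the columns indexed by $A\cup B$, so it determines
$f_s$ for $s\in A$, and $f_{s\rack y}$ for $s\in S_y$. In particular,
it determines the $A$-orbits and all the $S_y$-orbits. Put $k=c(A)$,
and note that $c(S_y)\geq k$ since $S_y\subseteq A$.

Fix $y\in X$, and let $C$ be an $S_y$-orbit with least element $x$.
Either the sketch records $x\rack y$, or $(x,y)$ is not exceptional
and so $x\rack y\in C$. In both cases there are at most
$|C|\leq2^{|C|-1}$ possibilities for $x\rack y$, and hence, by
Lemma~\ref{lem:propagate}(b), for the restriction of $f_y$ to $C$.
Multiplying over all $S_y$-orbits $C$, we find at most
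$2^{n-c(S_y)}\leq2^{n-k}$ possibilities for $f_y$.

By Lemma~\ref{lem:propagate}(a), the rack is determined once we know
$f_y$ for the least element $y$ of each of the $k$ $A$-orbits. So the
number of racks is at most $2^{k(n-k)}\leq2^{\frac14n^2}$.
\end{proof}

\begin{lemma}
\label{lem:short}
Every rack on $X$ has a sketch $(A,B,E)$ with $|E|\leq5n^{5/3}$.
\end{lemma}
\begin{proof}
Fix the rack, and let $m(S,y)$ be the number of $S$-orbits that $f_y$
does not map into themselves. When $y$ is added to $S$, each of these
orbits merges with at least one other, so
\begin{equation}
\label{eq:merge}
m(S,y)\leq2\bigl(c(S)-c(S\cup\{y\})\bigr).
\end{equation}

Let $p=n^{-1/3}$. Place each element of $X$ in $A$ with probability
$p$ and in $B$ with probability $p$, making all $2n$ choices
independently. Put $R=A\cap B$ and $R_y=\{s<y:s\in R\}$. If we
sum~\eqref{eq:merge} over $y\in R$, taking $S=R_y$, the right-hand
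side telescopes:
\[
\sum_{y\in R}m(R_y,y)\leq2\bigl(c(\emptyset)-c(R)\bigr)\leq2n.
\]
For fixed $y$, the set $R_y$ contains each $s<y$ independently with
probability $p^2$. So does $S_y$, because $s\mapsto s\rack y$ is
injective. Moreover, the event $y\in R$ has probability $p^2$ and is
independent of $R_y$. Hence
\[
p^2\sum_{y\in X}\Ex\,m(S_y,y)=p^2\sum_{y\in X}\Ex\,m(R_y,y)
=\Ex\sum_{y\in R}m(R_y,y)\leq2n.
\]
There are at most $\sum_{y\in X}m(S_y,y)$ exceptional pairs, and so
\[
\Ex|E|\leq n\,\Ex|A|+n\,\Ex|A\cup B|+\frac{2n}{p^2}
\leq3pn^2+\frac{2n}{p^2}=5n^{5/3}.
\]
Some choice of $A$ and $B$ therefore gives $|E|\leq5n^{5/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
There are $4^n$ pairs $(A,B)$, and at most $(n^3+1)^{5n^{5/3}}$ sets
$E\subseteq X^3$ with $|E|\leq5n^{5/3}$. By Lemmas~\ref{lem:few}
and~\ref{lem:short}, the number of racks on $X$ is at most
\[
4^n\,(n^3+1)^{5n^{5/3}}\,2^{\frac14n^2}
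=2^{\frac14n^2+O(n^{5/3}\log n)}.\qedhere
\]
\end{proof}

\end{document}
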